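\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\Fp{{{\mathbb F}_p}}
\def\Fq{{{\mathbb F}_q}}
\def\Fr{{{\mathbb F}_r}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fw{{\mathfrak w}}
\def\fD{{\mathfrak D}}
\def\fM{{\mathfrak M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Logarithmic growth and partial $L$-series]
{Logarithmic growth, digit sums and the partial $L$-series of $\tau$-sheaves}
\author{Claude}
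\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(s)$ be a characteristic $p$ valued Dirichlet series with a half-plane of convergence, and let $d_L(j)$ be the degree of its special polynomial at $-j$. Goss proved that if $d_L(j)=O(\log j)$, as happens for $\tau$-sheaves, then $L(s)$ is entire and each of its partial series again has logarithmic growth. We sharpen both the hypothesis and the conclusion. The optimal growth hypothesis is $o(j)$ for the continuation of $L(s)$, and $j^{o(1)}$ for that of all its partial series. Under logarithmic growth we bound the degrees for all partial series uniformly in the modulus, with the best possible leading constant, and we show that $\log j$ may always be replaced by a multiple of the sum of the $p$-adic digits of $j$. We then describe all series of logarithmic growth in terms of their coefficients, and we continue them to all characters satisfying the $\infty\log$-condition.
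\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Near height $T$, the zeroes of a Dirichlet $L$-function of conductor $m$ have density about $\frac1{2\pi}\log(mT)$. The height and the conductor thus enter through their product, and with one and the same constant.

For the characteristic $p$ valued $L$-series of function field arithmetic, the counterpart of this density is the degree of a special polynomial (see \cite{go2} and, for the role of the conductor, \cite{pe1}). Let $k$ be a global function field with constant field $\Fr$, and let $A$ be the ring of functions regular away from a place $\infty$. Consider a Dirichlet series $L(s)=\sum b_II^{-s}$ with coefficients in $A$ and with a half-plane of convergence. Write $d_L(j)$ for the degree of its special polynomial at $-j$. In \cite{go2}, Goss says that $L(s)$ is in the \emph{motivic class} $\fM$ if $d_L(j)=O(\log j)$. B\"ockle \cite{boc1} established this growth for the $L$-series of $\tau$-sheaves. The main results of \cite{go2} (Theorems 3 and 4 there) state that a series in $\fM$ is an essentially algebraic entire function at every place, and that each of its partial series $L_{\fa,\fw}(s)$ is again in $\fM$. The implied constant is not specified, and it depends on the modulus $\fw$.

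More is known for particular series. For the zeta function of $\Fr[T]$ the degree is given by an exact formula in digit sums, due to Sheats \cite{sh1} and B\"ockle \cite[Th.\ 1.2]{boc2} and extended to several variables by Perkins \cite{pe1}. For twisted zeta functions of finite extensions of $k$, Angl\`es, Ngo Dac and Tavares Ribeiro \cite[\S3]{ant1} give bounds which are linear in the number of twists and in the degree of the conductor. These results use the fact that the coefficients are constant on large affine spaces. For $\tau$-sheaves, estimates come instead from a trace formula, as in \cite{tw1}, \cite{boc1} and \cite{cg1}. Neither tool is available for a general member of $\fM$.

In this paper we show that logarithmic growth by itself forces bounds of this finer kind. Put $\gamma=\limsup d_L(j)/\log_rj$, and let $\ell(j)$ be the sum of the digits of $j$ in base $p$. We prove (Theorem \ref{degrees}) that the degrees attached to the partial series satisfy
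\begin{align*}
d_{\fa,\fw}(j)&\leq(\gamma+\eps)\log_r\bigl((j+1)|\fw|\bigr)+c\,,\\
d_{\fa,\fw}(j)&\leq(\gamma+\eps)\log_r|\fw|+c\,\ell(j)+c\,,
\end{align*}
where $|\fw|$ is the norm of $\fw$ and $c$ depends \emph{only} on $L$ and $\eps>0$. For every $L$ the constant $\gamma$ is best possible, in the modulus as well as in $j$. The second bound strengthens the hypothesis even when there is no modulus; for instance, $d_L(1+p^n)$ must stay bounded.

Behind the second bound lies a complete description of $\fM$ (Theorem \ref{class}). For $A=\Fp[T]$ it reads as follows. Any function of the monic polynomial $a=T^i+a_1T^{i-1}+\dots+a_i$ is a polynomial in $a_1,\dots,a_i$ of degree at most $(p-1)i$. A series $\sum b_aa^{-s}$ as above is in $\fM$ if and only if $a\mapsto b_a$ has degree at most $(1-\eps)(p-1)i$, for some $\eps>0$ and all large $i$.

This description also enlarges the domain of $L(s)$. The continuation in \cite{go2} rests on the local analyticity of $u\mapsto u^y$. Goss asked whether the $1$-units have other locally analytic endomorphisms, and Jeong \cite{je1} showed that they do not. We find (Theorem \ref{characters}) that analyticity is not needed. Every series in $\fM$ is entire at every character satisfying an $\infty\log$-condition. This is the condition which Wan \cite{wa1} and Davis and Wan \cite{dw1} found, using Dwork's trace formula, for the $L$-functions of $p$-adic representations.

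Finally, we determine how far the growth hypothesis can be relaxed (Theorem \ref{continuation} and Corollary \ref{thresholds}). The answer is $o(j)$ for $L(s)$ itself and $j^{o(1)}$ for all partial series together. When $n$ primes are involved, the critical exponent is $1/n$. Sufficiency here is close to what the argument of \cite{go2} yields, and the main point is that these thresholds are optimal. The examples showing this are in Section \ref{complements}. There we also show that the $\infty\log$-condition cannot be weakened, and that the first bound above is false for $\eps=0$. We do not determine the exact size of the secondary term.

The proofs rest on two estimates for moments, given in Section \ref{moments}. The first removes congruence conditions one at a time by the product formula, as in \cite{go2}. The second specializes variables one at a time to Frobenius twists, a device used with widely spaced exponents in \cite{pe1}. Done directly, each step in degree $i$ loses a factor of order $i$, which is too much. The new observation is that when $n$ conditions (or variables) remain, all $n$ of them compete for the zeroes of a single function, so that one of them costs only about $i/n$. The total loss is then a binomial coefficient rather than a power of $i$.

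The ring $A$ is arbitrary in all our theorems. The examples are given for $A=\Fr[T]$.

\section{Review of Dirichlet series in finite characteristic}\label{review}

\subsection{Domain spaces}\label{domain}
We recall the constructions of \cite[Ch.\ 8]{go1} and \cite[\S3]{go2}. Degrees are taken over $\Fr$. Let $K=k_\infty$, let $\C_\infty$ be the completion of an algebraic closure of $K$, and fix a uniformizer $\pi\in K$ together with a root $\pi_\ast\in\C_\infty$ of $\pi$ of order $\deg\infty$. An element $a\in K^\ast$ is \emph{positive} if $a=\pi^n\langle a\rangle$ with $\langle a\rangle$ a $1$-unit. The ideals with a positive generator have finite index $h$ in the group of fractional ideals of $A$, and the cosets are the \emph{narrow classes}. The map $aA\mapsto\langle a\rangle$, for $a$ positive, extends uniquely to a homomorphism $I\mapsto\langle I\rangle$ from all fractional ideals to the $1$-units of $\C_\infty$. For $s=(x,y)\in\C_\infty^\ast\times\Z_p$ one sets $I^s=x^{\deg I}\langle I\rangle^y$. We write
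$$[I]:=\pi_\ast^{-\deg I}\langle I\rangle$$
for the element called $I^{s_1}$ in \cite{go2}. Then $[aA]=a$ for positive $a$, and $[I]^h$ is the positive generator of $I^h$. Hence $I\mapsto[I]$ is injective, and its values generate a finite extension $\V$ of $k$. If $I\subseteq A$, then $[I]$ lies in the integral closure $\cO_\V$ of $A$ in $\V$, and its order of pole at each infinite place is proportional to $\deg I$.

For a place $u$ of $\V$ we put $v_u=\deg(u)\ord_u$, so that $\sum_uv_u$ vanishes on $\V^\ast$. By a \emph{prime} we mean either a finite place of $\V$ or the place $\infty$ given by $\V\subset\C_\infty$. For a finite prime $w$, let $\cO_w$ be the completed local ring and put $z_w(I)=[I]$. Let $\cO_\infty$ be the ring of integers of the finite extension of $K$ generated by the $\langle I\rangle$, and put $z_\infty(I)=\langle I\rangle$. In both cases \emph{the ratio $z_w(I)/[I]$ depends only on $\deg I$}. We let $\varpi_w$ be a uniformizer of $\cO_w$ and $|w|$ the order of its residue field. The completed algebraic closure $\C_w$ of its fraction field contains $\V$, and we extend $v_w$ to it.

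\subsection{Special polynomials and partial series}\label{special}
Let $\fD$ be the class of Dirichlet series $L(s)=\sum b_II^{-s}$, summed over the non-zero ideals of $A$, with $b_I\in A$ and with a half-plane of absolute convergence. The last condition means that $\deg b_I\leq c(1+\deg I)$ for some constant $c$. For an integer $j\geq0$, let $d_L(j)$ be the degree in $x^{-1}$ of the power series
$$z_L(x,-j)=\sum_Ib_I[I]^jx^{-\deg I}\,.$$
It may be infinite, and we take it to be $0$ if the series vanishes. \emph{Every growth condition on $d_L(j)$ is understood to include the finiteness of all $d_L(j)$.}

\begin{defn}[\cite{go2}]\label{motivic}
The \emph{motivic class} $\fM$ consists of the $L\in\fD$ with $d_L(j)=O(\log j)$ as $j\to\infty$.
\end{defn}

For $L\in\fM$ we put $\gamma(L)=\limsup_{j\to\infty}d_L(j)/\log_rj$.

\begin{rem}\label{sheaves}
Let $X$ be a reduced, affine, equidimensional Cohen--Macaulay scheme of finite type over $A$, of dimension $e$, and let $\underline{\mathcal F}$ be a locally free $\tau$-sheaf on $X$. B\"ockle \cite{boc1} proved that $L(\underline{\mathcal F},s)^{(-1)^{e-1}}$ lies in $\fM$; see \cite[Th.\ 2]{go2}. All our theorems therefore apply to these series. Nothing else about $\tau$-sheaves will be used.
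\end{rem}

A \emph{modulus} is a finite sum $\fw=\sum n_ww$ of primes with $n_w\geq0$. Its norm is $|\fw|=\prod|w|^{n_w}$. Given $\fa=(\alpha_w)$ with $\alpha_w\in\cO_w$, one writes $I\equiv\fa\pmod\fw$ if $z_w(I)\equiv\alpha_w\pmod{\varpi_w^{n_w}}$ for all $w$. The \emph{partial series} $L_{\fa,\fw}(s)$ is the sum of $b_II^{-s}$ over these $I$. It lies in $\fD$, and we denote its degrees by $d_{\fa,\fw}(j)$. The case $\fw=0$ is $L$ itself.

Let $w$ be a prime. For $y$ in $S_w=\varprojlim_e\Z/p^e(|w|-1)\Z$ put
$$L_w(x,y)=\sum_{i\geq0}c_i(y)x^{-i}\,,\qquad
c_i(y)=\sum_{\substack{\deg I=i\\ z_w(I)\in\cO_w^\ast}}b_Iz_w(I)^{-y}\,.$$
For $w=\infty$ this is $L(s)$, and for finite $w$ it is the interpolation of $L(s)$ at $w$.

\begin{defn}\label{entire}
We say that $L$ is \emph{entire at $w$} if $\inf_yv_w(c_i(y))/i\to\infty$ as $i\to\infty$. It is \emph{essentially algebraic at $w$} if $L_w(x,-j)$ is a polynomial in $x^{-1}$ for each integer $j\geq0$.
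\end{defn}

As the $c_i$ are continuous and $S_w$ is compact, the two conditions together say that $L_w$ is an essentially algebraic entire function in the sense of \cite{go2}.

\subsection{Polynomial functions}\label{polyfun}
Let $X$ be an affine space over $\Fp$ and $\Omega$ a field of characteristic $p$. A function $X\to\Omega$ is a \emph{polynomial function of degree at most $n$} if it is an $\Omega$-linear combination of products of at most $n$ affine maps $X\to\Fp$. Such a function extends to any larger affine space with the same bound on its degree. The zero function has degree $-\infty$.

This degree should not be confused with that of a polynomial in one variable $z\in\Omega$. Since $z\mapsto z^{p^e}$ is additive, the function $z^j$ has degree at most $\ell(j)$ on any finite $\Fp$-subspace of $\Omega$.

The next lemma is the duality of generalized Reed--Muller codes \cite{dgm1}.

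\begin{lemma}\label{duality}
Suppose that $\dim X=m$ is finite and that $b\colon X\to\Omega$ is non-zero. Then $b$ is a polynomial function, and the least degree of a polynomial function $f$ with $\sum_{x\in X}b(x)f(x)\neq0$ is $(p-1)m-\deg b$.
\end{lemma}

\begin{proof}
Choose coordinates. Then $b$ is uniquely a polynomial with all exponents less than $p$, and $\deg b$ is the total degree of this polynomial. Among the monomials of degree at most $(p-1)m$, only $\prod x_l^{p-1}$ has non-zero sum over $X$. This gives the lower bound. If $\prod x_l^{e_l}$ is a monomial of top degree in $b$, the bound is attained by $f=\prod x_l^{p-1-e_l}$.
\end{proof}

\section{Moments of the associated measures}\label{moments}

\subsection{Two orders of vanishing}\label{orders}
From now on a \emph{measure} is a finite $\V$-linear combination $\mu=\sum\mu(z)\delta_z$ of Dirac measures on $\V$.

\begin{defn}
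We let $N(\mu)$ be the least $j\geq0$ with $\int z^j\,d\mu\neq0$. We let $R(\mu)$ be the least degree of a polynomial function on the $\Fp$-space $\V$ with non-zero integral.
\end{defn}

Both are infinite if $\mu=0$. Otherwise both are finite, by Vandermonde's determinant and Lemma \ref{duality}. By Subsection \ref{polyfun},
\begin{equation}\label{trivial}
\int z^j\,d\mu\neq0\quad\Longrightarrow\quad N(\mu)\leq j\ \text{ and }\ R(\mu)\leq\ell(j)\,.
\end{equation}

Fix $L\in\fD$. For $i\geq1$ put $\mu_i=\sum_{\deg I=i}b_I\delta_{[I]}$, and let $\mu_i^{\fa,\fw}$ be the corresponding measure for $L_{\fa,\fw}$. The coefficient of $x^{-i}$ in $z_L(x,-j)$ is $\int z^j\,d\mu_i$. Therefore
\begin{equation}\label{inverse}
i\leq d_L\bigl(N(\mu_i)\bigr)\qquad\text{whenever }\mu_i\neq0\,.
\end{equation}

Choose an effective divisor $D$ of $\V$, supported at the infinite places, such that the poles of $b_I$ and of $[I]$ are bounded by $iD$ whenever $\deg I=i\geq1$. Let $\Fq$ be the full constant field of $\V$, and let $\lambda$ be a positive integer with $v_w(\varpi_w)\geq1/\lambda$ for all primes $w$. We set
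$$B=q\lambda\deg D\,.$$

\subsection{Removing congruence conditions}
We approximate characteristic functions by means of the following polynomials, which go back to Carlitz.

\begin{lemma}\label{indicator}
Let $U=\alpha+\varpi_w^n\cO_w$, where $\alpha\in\cO_w$ and $n\geq0$, and let $Q=|w|^n$. There is a polynomial $f\in\C_w[z]$ of degree $Q-1$ such that
$$f(z)^P\equiv1_U(z)\pmod{\varpi_w^P}$$
for all $z\in\cO_w$ and all powers $P\geq1$ of $p$.
\end{lemma}

\begin{proof}
We may take $\alpha=0$. As $1_U^P=1_U$, we may also take $P=1$. Write $\cO_w=\F[[\varpi_w]]$, let $V$ be the group of polynomials in $\varpi_w$ of degree less than $n$, and put $f(z)=\prod_{0\neq u\in V}(1-z/u)$. If $z\in U$, every factor is a $1$-unit. Otherwise $z=u_0+z'$ with $0\neq u_0\in V$ and $z'\in U$. As $u$ runs over $V\setminus\{0,u_0\}$, the difference $u-u_0$ runs over $V\setminus\{0,-u_0\}$ and has the same valuation as $u-z$. Hence $v_w(f(z))=v_w(z')-v_w(u_0)\geq v_w(\varpi_w)$.
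\end{proof}

\begin{prop}\label{congruence}
If the support of $\fw$ consists of $n$ primes, then
$$N(\mu_i)+1\leq|\fw|\binom{Bi+n}{n}\bigl(N(\mu_i^{\fa,\fw})+1\bigr)\,.$$
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $j=N(\mu_i^{\fa,\fw})$ is finite. Put $\beta=\int z^j\,d\mu_i^{\fa,\fw}\neq0$. For a place $u$ of $\V$, let $h_u$ be the degree of the $u$-component of $(j+1)iD$. Then $v_u(b_I[I]^j)\geq-h_u$ for all $I$ of degree $i$. So in the identity
$$\sum_u\bigl(v_u(\beta)+h_u\bigr)=(j+1)i\deg D$$
all terms on the left are non-negative. Let $P\geq1$ be the least power of $p$ with $nP>\lambda(j+1)i\deg D$. Then $P\leq(j+1)(1+Bi/n)$, and some prime $w$ in the support of $\fw$ satisfies
$$v_w(\beta)<-h_w+P/\lambda\,.$$

Let $\fw'=\fw-n_ww$ and $Q=|w|^{n_w}$. Let $f$ be given by Lemma \ref{indicator} for the class of $\alpha_w$ modulo $\varpi_w^{n_w}$, and put
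$$\beta'=\sum_{\substack{\deg I=i\\ I\equiv\fa\ (\mathrm{mod}\ \fw')}}b_I[I]^jf(z_w(I))^P\,.$$
Then $v_w(\beta'-\beta)\geq-h_w+P/\lambda>v_w(\beta)$, and so $\beta'\neq0$. But $\beta'$ is the integral against $\mu_i^{\fa,\fw'}$ of a polynomial in $z$ of degree $j+(Q-1)P$. Therefore
$$N(\mu_i^{\fa,\fw'})+1\leq j+1+(Q-1)P\leq Q\,(1+Bi/n)\,(j+1)\,.$$
Since $\binom{Bi+n}{n}=(1+Bi/n)\binom{Bi+n-1}{n-1}$, the result follows from the case of $\fw'$.
\end{proof}

\subsection{Replacing polynomial functions by powers}

\begin{prop}\label{frobenius}
Let $\mu\neq0$ be the restriction of $\mu_i$ to a subset of $\V$, and put $n=qR(\mu)$. Then
$$N(\mu)+1\leq2^n\binom{Bi+n}{n}\,.$$
\end{prop}

\begin{proof}
Tensor products are over $\Fq$. For $m,j\geq0$ put
$$\Theta_{m,j}=\sum_z\mu(z)z^j\otimes z\otimes\dots\otimes z\ \in\ \cO_\V^{\otimes(m+1)}\,,$$
so that $\Theta_{0,j}=\int z^j\,d\mu$. Every $\Fp$-linear form on $\V$ can be written as $\varphi+\varphi^p+\dots+\varphi^{q/p}$ with $\varphi\colon\V\to\Fq$ an $\Fq$-linear form. Hence, for some $m\leq n$, a product of $m$ such forms $\varphi$ has non-zero integral. For this $m$ we have $\Theta_{m,0}\neq0$.

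We claim that \emph{if $m\geq1$, if $\Theta_{m,j}\neq0$, and if $P\geq1$ is a power of $q$ with $mP>(j+1)i\deg D$, then $\Theta_{m-1,j+P}\neq0$.}

Let $Y$ be the smooth irreducible affine curve over $\overline\F_q$ with coordinate ring $\cO_\V\otimes\overline\F_q$. Then $\Theta_{m,j}$ is a non-zero regular function on the irreducible variety $Y^{m+1}$. The $P$-th power Frobenius permutes the points of $Y$, and it replaces $z(y)$ by $z(y)^P$ for all $z\in\cO_\V$. So there are \emph{distinct} points $y_1,\dots,y_m$ of $Y$ for which
$$\phi=\sum_z\mu(z)z^j\,z(y_1)^P\cdots z(y_m)^P$$
is a non-zero function on $Y$. It has at most $(j+1)i\deg D$ poles on the complete curve, counted with multiplicity. Suppose that $\Theta_{m-1,j+P}=0$. Evaluating the last $m-1$ factors gives $\sum_z\mu(z)z^{j+P}z(y_2)^P\cdots z(y_m)^P=0$. Subtracting this from $\phi$, we obtain
$$\phi=\sum_z\mu(z)z^j\,\bigl(z(y_1)-z\bigr)^Pz(y_2)^P\cdots z(y_m)^P\,.$$
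Thus $\phi$ vanishes to order at least $P$ at $y_1$ and, by symmetry, at each $y_l$. It then has more zeroes than poles. This proves the claim.

The least $P$ allowed in the claim is at most $(j+1)(1+Bi/m)$, so that $j+P+1\leq2(1+Bi/m)(j+1)$. Starting from $\Theta_{m,0}\neq0$ and applying the claim $m$ times, we reach $\Theta_{0,j}\neq0$ with
$$j+1\leq\prod_{l=1}^m2(1+Bi/l)=2^m\binom{Bi+m}{m}\leq2^n\binom{Bi+n}{n}\,.\qedhere$$
\end{proof}

To use the two propositions we need an estimate for binomial coefficients. For $\eta>0$, a single term in the expansion of $\bigl(\frac1{1+\eta}+\frac\eta{1+\eta}\bigr)^{M+n}=1$ gives
\begin{equation}\label{binomial}
\binom{M+n}{n}\leq(1+\eta)^M(1+1/\eta)^n\,.
\end{equation}
Consequently, for every $\eta>0$,
\begin{equation}\label{entropy}
\log_r\binom{Bi+n}{n}\leq\eta i+O_\eta(n)\,.
\end{equation}
Here and below, implied constants may depend on $L$.

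\section{The main theorems}\label{main}

\subsection{Analytic continuation}

\begin{theorem}\label{continuation}
Let $W$ be a set of $n\geq1$ primes, and let $L\in\fD$ satisfy $d_L(j)=o(j^{1/n})$. Then $L$, and every partial series of $L$ with modulus supported in $W$, is entire and essentially algebraic at each $w\in W$.
\end{theorem}

\begin{proof}
By (\ref{inverse}) we have $N(\mu_i)\to\infty$, and then $N(\mu_i)/i^n\to\infty$. Let $\fw$ be supported in $W$. Proposition \ref{congruence} gives $N(\mu_i^{\fa,\fw})\to\infty$, so that every $d_{\fa,\fw}(j)$ is finite. The set of $I\equiv\fa\pmod\fw$ with $z_w(I)\in\cO_w^\ast$ is a finite union of classes modulo $\fw+w$, and this modulus is also supported in $W$. This proves essential algebraicity.

The modulus $\fw'=\fw-n_ww$ involves at most $n-1$ primes. So $N_i=N(\mu_i^{\fa,\fw'})$ satisfies $N_i/i\to\infty$, again by Proposition \ref{congruence}. Take $U=\alpha_w+\varpi_w^{n_w}\cO_w$, with $f$ and $Q$ as in Lemma \ref{indicator}. Given $y\in S_w$ and a power $P$ of $p$, choose an integer $j$ with
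$$j\equiv-y\pmod{P(|w|-1)}\,,\qquad P\leq j<|w|P\,.$$
Modulo $\varpi_w^P$, the polynomial $z^jf(z)^P$ equals $z^{-y}$ on $U\cap\cO_w^\ast$ and vanishes on the rest of $\cO_w$. Its degree is less than $(|w|+Q)P$. Thus, if $(|w|+Q)P\leq N_i$, the sum of $b_Iz_w(I)^jf(z_w(I))^P$ over the $I\equiv\fa\pmod{\fw'}$ of degree $i$ is zero. The coefficient $c_i(y)$ attached to $L_{\fa,\fw}$ at $w$ then satisfies
$$v_w(c_i(y))\geq P/\lambda-i\deg D\,.$$
We may choose $P$ independently of $y$ and with $P/i\to\infty$, which finishes the proof.
\end{proof}

\begin{cor}\label{thresholds}
Let $L\in\fD$.\\
{\rm 1.} If $d_L(j)=o(j)$, then $L$ is entire and essentially algebraic at every prime.\\
{\rm 2.} If $d_L(j)\leq j^{o(1)}$, then the same holds for all partial series of $L$.
\end{cor}

Examples \ref{linear} and \ref{power} will show that a bound $d_L\leq F$, with $F$ non-decreasing, yields the first conclusion only if $F(j)=o(j)$, and the second only if $F(j)\leq j^{o(1)}$.

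\subsection{Degrees of the partial special polynomials}

\begin{theorem}\label{degrees}
Let $L\in\fM$, $\gamma=\gamma(L)$ and $\eps>0$. There is a constant $c=c(L,\eps)$ such that, for all $\fw$, all $\fa$ and all $j\geq0$,
\begin{align}
d_{\fa,\fw}(j)&\leq(\gamma+\eps)\log_r\bigl((j+1)|\fw|\bigr)+c\,,\label{logbound}\\
d_{\fa,\fw}(j)&\leq(\gamma+\eps)\log_r|\fw|+c\,\ell(j)+c\,.\label{digitbound}
\end{align}
Moreover, the rate of growth in the modulus equals the rate of growth in $j$:
\begin{equation}\label{conductor}
\limsup_{|\fw|\to\infty}\ \max_\fa\frac{d_{\fa,\fw}(0)}{\log_r|\fw|}=\gamma\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $i\geq1$ be such that $\mu=\mu_i^{\fa,\fw}$ satisfies $\int z^j\,d\mu\neq0$, and let $\eta>0$. By (\ref{inverse}),
$$i\leq(\gamma+\eta)\log_r\bigl(N(\mu_i)+1\bigr)+O_\eta(1)\,.$$
Only finitely many primes have norm below a given bound. Hence the number $n$ of primes in the support of $\fw$ is at most $\eta'\log_r|\fw|+O_{\eta'}(1)$ for every $\eta'>0$. Taking $\eta'$ small in terms of $\eta$, we deduce from Proposition \ref{congruence} and (\ref{entropy}) that
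\begin{equation}\label{master}
i\leq(\gamma+\eta)\Bigl(\log_r\bigl(N(\mu)+1\bigr)+(1+\eta)\log_r|\fw|+\eta i\Bigr)+O_\eta(1)\,.
\end{equation}
By (\ref{trivial}) we have $N(\mu)\leq j$ and $R(\mu)\leq\ell(j)$. The second inequality, with Proposition \ref{frobenius} and (\ref{entropy}), gives
$$\log_r\bigl(N(\mu)+1\bigr)\leq\eta i+O_\eta(\ell(j))\,.$$
Insert each of the two bounds on $N(\mu)$ in (\ref{master}), and move the multiples of $i$ to the left. For $\eta$ small we obtain (\ref{logbound}) and (\ref{digitbound}).

By (\ref{logbound}), the left side of (\ref{conductor}) is at most $\gamma$. For the reverse inequality we may assume $\gamma>0$. Let $j\to\infty$ through values for which $i=d_L(j)\sim\gamma\log_rj$. The element $\beta=\int z^j\,d\mu_i$ is non-zero, and its divisor of zeroes has degree at most $(j+1)i\deg D$. By the prime number theorem for $\V$ \cite[Ch.\ 5]{ros1}, the degrees of the finite primes with $|w|\leq t$ add up to at least a positive constant times $t$, for large $t$. So there is a finite prime $w$ with $v_w(\beta)=0$ and $|w|=O(ij)$. Modulo $w$, the power $z^j$ depends only on the class of $z$. Some class $\fa$ modulo $w$ must therefore have non-zero $\mu_i$-measure, and then $d_{\fa,w}(0)\geq i$. In particular $|w|\to\infty$, by (\ref{logbound}). Since $\log_r|w|\leq(1+o(1))\log_rj$, we obtain (\ref{conductor}).
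\end{proof}

\subsection{The structure of the motivic class}
For a narrow class $\fc$, let $X_{i,\fc}$ be the set of $[I]$ with $I\subseteq A$, $I\in\fc$ and $\deg I=i$. If it contains $[J]$, then
$$X_{i,\fc}=[J]\cdot\bigl(1+\{a\in J^{-1}\mid v_\infty(a)>0\}\bigr)\,.$$
So each non-empty $X_{i,\fc}$ is an affine subspace of $\V$. By the Riemann--Roch theorem its dimension over $\Fp$ is $i\log_pr+O(1)$. For $A=\Fr[T]$ and $\pi=1/T$ it is the space of monic polynomials of degree $i$.

\begin{theorem}\label{class}
For $L\in\fD$ the following are equivalent.
\begin{enumerate}
\item $L$ belongs to $\fM$.
\item $d_L(j)=O(\ell(j)+1)$.
\item There is an $\eps>0$ such that $R(\mu_i)\geq\eps i$ for all large $i$.
\item There is an $\eps>0$ such that, for all large $i$, the function $[I]\mapsto b_I$ has degree at most $(1-\eps)(p-1)\dim_\Fp X_{i,\fc}$ on each non-empty $X_{i,\fc}$.
\end{enumerate}
\end{theorem}

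\begin{proof}
Assume (1). By (\ref{inverse}) there is an $\eta>0$ with $\log_r(N(\mu_i)+1)\geq2\eta i$ for all large $i$. By Proposition \ref{frobenius} and (\ref{entropy}), the left side is at most $\eta i+O_\eta(R(\mu_i))$. This gives (3). Next, (3) implies (2) by (\ref{trivial}), and (2) clearly implies (1).

It remains to compare (3) and (4). Let $\mu_{i,\fc}$ be the restriction of $\mu_i$ to $X_{i,\fc}$. By Lemma \ref{duality}, condition (4) says that $\min_\fc R(\mu_{i,\fc})$ is at least a positive constant times $i$, for large $i$. Now for fixed $i$ the spaces $X_{i,\fc}$ are pairwise disjoint. If two affine subspaces $z+V$ and $z'+V'$ are disjoint, then $z-z'\notin V+V'$, and so some affine map $\V\to\Fp$ equals $1$ on the first and $0$ on the second. Hence, on the support of $\mu_i$, the characteristic function of $X_{i,\fc}$ agrees with a polynomial function of degree less than $h$. It follows that
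$$\min_\fc R(\mu_{i,\fc})\leq R(\mu_i)\leq\min_\fc R(\mu_{i,\fc})+h-1\,,$$
and (3) is equivalent to (4).
\end{proof}

\begin{rem}
Let $A=\Fr[T]$ and $L\in\fM$. Condition (4) does not involve the multiplication of $A$. Thus $L$ stays in $\fM$ if, in each degree, its coefficients are permuted by an arbitrary affine automorphism of the space of monic polynomials. By (3), it also stays in $\fM$ if in degree $i$ we prescribe $o(i)$ coefficients of $a$, in any positions. Again by (3), the Pellarin twist $\sum b_a\,a(t_1)\cdots a(t_n)x^{-\deg a}$ is a polynomial in $x^{-1}$ of degree $O(n+1)$.
\end{rem}

\subsection{Characters which need not be analytic}\label{char}
Let $(\Omega,v)$ be any one of the valued fields $\C_{w'}$. Let $w$ be a prime, possibly different from $w'$. For a continuous character $\chi\colon\cO_w^\ast\to\Omega^\ast$ put
$$g_\chi(n)=\inf\{v(\chi(u)-1)\mid u\equiv1\ (\mathrm{mod}\ \varpi_w^n)\}\,,\qquad n\geq1\,.$$
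By analogy with \cite{wa1} and \cite{dw1}, we say that $\chi$ satisfies the \emph{$\infty\log$-condition} if $g_\chi(n)/\log n\to\infty$. We extend $\chi$ by zero to $\cO_w$.

The condition is very weak. For $\chi(u)=\sigma(u)^y$, with $\sigma$ a continuous embedding of fields, $g_\chi$ grows at least linearly. The same is true for products of such characters, which are the ones considered in \cite{ant1}.

\begin{lemma}\label{approximation}
Suppose that $\chi$ satisfies the $\infty\log$-condition, and let $t>0$. There is a constant $c$ such that, for every $R\geq0$, some polynomial function $f\colon\cO_w\to\Omega$ of degree at most $R$ satisfies $v(\chi(z)-f(z))\geq tR-c$ for all $z\in\cO_w$.
\end{lemma}

\begin{proof}
Write $\cO_w=\F[[\varpi]]$ and let $U_1$ be the affine space of $1$-units. If $z_0$ denotes the constant term of $z$, then
$$\chi(z)=\sum_{\zeta\in\F^\ast}1_{z_0=\zeta}\ \chi(\zeta)\,\chi\bigl(1+\zeta^{-1}(z-z_0)\bigr)\,,$$
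and the functions $1_{z_0=\zeta}$ have bounded degree. So it suffices to approximate $\chi$ on $U_1$. As $U_1$ is a pro-$p$ group, $\chi(U_1)$ is a compact group of $1$-units, and $g_\chi(1)>0$.

\emph{Step 1: norms.} Let $n$ be prime to $p$ and put $Z=\varpi^n$. For $u\in U_1$ let
$$\Nm_n(u)=\prod_{\xi^n=1}u(\xi\varpi)=1+\sum_{m\geq1}\nu_{n,m}(u)Z^m$$
be the norm of $u$ to $\F[[Z]]$. Put $e=\lceil\log_pn\rceil$ and $e_n=1+(p-1)e$. We claim that
\begin{equation}\label{normdegree}
\deg\nu_{n,m}\leq\min(n,\,me_n)\,.
\end{equation}
In the basis $1,\varpi,\dots,\varpi^{n-1}$, multiplication by $u$ has a matrix $\sum_{l\geq0}M_lZ^l$, where the entries of the $M_l$ are affine functions of $u$. Its determinant is $\Nm_n(u)$, which gives the bound $n$. The matrix $M_0$ represents multiplication by $u$ modulo $\varpi^n$, and has determinant $1$. Its inverse represents multiplication by $u^{p^e-1}=\prod_{l<e}(u^{p^l})^{p-1}$, and so has entries of degree at most $(p-1)e$. Now
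$$\Nm_n(u)=\det\Bigl(1+\sum_{l\geq1}M_0^{-1}M_lZ^l\Bigr)\,.$$
Hence $\nu_{n,m}$ is a linear combination of products of at most $m$ entries of the matrices $M_0^{-1}M_l$. This proves (\ref{normdegree}).

\emph{Step 2: factorization.} Put $g(n)=\min_{d\mid n}(n/d)g_\chi(d)>0$. Treating the divisors $d\geq\sqrt n$ and $d<\sqrt n$ separately, we see that $g(n)/\log n\to\infty$. We claim that
\begin{equation}\label{factor}
\chi(u)=\prod_{p\nmid n}\ \prod_{\sigma\colon\F\to\Omega}\Bigl(1+\sum_{m\geq1}\sigma(\nu_{n,m}(u))\,c_{n,\sigma}^m\Bigr)
\end{equation}
for suitable $c_{n,\sigma}\in\Omega$ with $v(c_{n,\sigma})\geq g(n)$, where $\sigma$ runs over the field embeddings. For any such $c_{n,\sigma}$ the right side converges uniformly to a continuous character.

Let $E(X)=1+X+\cdots\in\Fp[[X]]$ be the reduction of the Artin--Hasse series $\exp(\sum_lX^{p^l}/p^l)$. The group $U_1$ is topologically generated by the $E(\beta\varpi^m)$, with $p\nmid m$ and $\beta$ in an $\Fp$-basis of $\F$. From the definition of $E$, the norm $\Nm_n(E(\beta\varpi^m))$ is $E(\beta Z^{m/n})^n$ if $n\mid m$, and is $1$ otherwise. So (\ref{factor}) amounts to the equations
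$$\prod_\sigma E\bigl(\sigma(\beta)c_{m,\sigma}\bigr)^m=\chi\bigl(E(\beta\varpi^m)\bigr)\prod_{\substack{n\mid m\\ n<m}}\prod_\sigma E\bigl(\sigma(\beta)c_{n,\sigma}^{m/n}\bigr)^{-n}\,.$$
We solve them by induction on $m$. Each right side differs from $1$ by an element of valuation at least $g(m)$. The left sides are power series in the $c_{m,\sigma}$ over $\overline\F_p$, with constant term $1$, and the matrix $(m\sigma(\beta))_{\beta,\sigma}$ of their linear parts is invertible. The formal inverse function theorem now gives a solution with $v(c_{m,\sigma})\geq g(m)$.

\emph{Step 3: truncation.} Expand (\ref{factor}) as a sum over families $(m_{n,\sigma})$ of non-negative integers, almost all zero. Call $\sum m_{n,\sigma}g(n)$ the weight of a term. The valuation of a term is at least its weight, and only finitely many terms have weight below a given bound. For all but finitely many $n$ we have $g(n)\geq te_n$. Use the bound $me_n$ of (\ref{normdegree}) for these $n$, and the bound $n$ for the others. We find that each term has degree at most $c_1+(\text{weight})/t$, where $c_1$ is a constant. Take for $f$ the sum of the terms of weight less than $t(R-c_1)$.
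\end{proof}

\begin{theorem}\label{characters}
Let $L\in\fM$ and let $W$ be a finite non-empty set of primes. For $w\in W$ let $\chi_w\colon\cO_w^\ast\to\Omega^\ast$ satisfy the $\infty\log$-condition. Then the power series
$$\sum_{i\geq0}x^{-i}\sum_{\deg I=i}b_I\prod_{w\in W}\chi_w(z_w(I))$$
converges for all $x\in\Omega^\ast$.
\end{theorem}

\begin{proof}
Take $\eps$ as in part (3) of Theorem \ref{class}, and fix $t>0$. For large $i$, put $R=\lfloor\eps i/(2\#W)\rfloor$ and replace each $\chi_w$ by the function $f_w$ of Lemma \ref{approximation}. The $\chi_w$ take integral values, and so do the $f_w$ once $i$ is large. The replacement therefore changes the coefficient of $x^{-i}$ by an element of valuation at least $tR-c-i\deg D$. In degree $i$, the product $\prod_wf_w(z_w(I))$ is a polynomial function of $[I]$ of degree less than $\eps i\leq R(\mu_i)$. So the new coefficient is zero. As $t$ is arbitrary, the valuation of the original coefficient, divided by $i$, tends to infinity.
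\end{proof}

\section{Complements}\label{complements}
We finish with four examples showing that the results above are sharp. Throughout, $A=\Fr[T]$ and $\pi=1/T$, so that $\V=k$ and ideals correspond to monic polynomials.

The number $N(\mu)$ is unchanged by translations and dilations. If $V\subset A$ is a finite additive group, the characteristic function of a coset of $V$ has $N=\#V-1$. Indeed, by Carlitz's argument, $\sum_{a\in V}(z-a)^{-1}$ is a non-zero constant divided by $\prod_{a\in V}(z-a)$.

Let $F\geq0$ be a non-decreasing function. Suppose that for infinitely many $i$ we have a measure $\mu_i\neq0$ on the monic polynomials of degree $i$, with values in $A$ of degree at most $i$, such that $F(N(\mu_i))\geq i$. Putting $\mu_i=0$ for the other $i$, we obtain a series $L\in\fD$ with $d_L\leq F$. The first three examples are of this form.

\begin{example}\label{linear}
\emph{If $F(j)$ is not $o(j)$, there is an $L\in\fD$ with $d_L\leq F$ which is not entire at $\infty$.}

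Let $F(N)\geq\eps N$ for infinitely many $N$. For such an $N$, large, put $i=\lfloor\eps N\rfloor$ and let $m$ be least with $r^m>N$. Let $\mu_i$ be the sum of the $\delta_{T^{i-m}a}$ over the monic $a$ of degree $m$. Then $N(\mu_i)=r^m-1\geq N$. By Carlitz's formula \cite{ca1}, the coefficient of $x^{-i}$ in $L(x,1)$ is
$$T^m\sum_a\frac1a=\frac{T^m}{\prod_{l=1}^m(T-T^{r^l})}\,.$$
Its valuation is at most $2r^m=O(i)$.
\end{example}

For a finite family $g=(g_l)$ in $A$, let $\Delta(g)$ be the convolution of the measures $\delta_{g_l}-\delta_0$. Then
\begin{equation}\label{box}
\int z^j\,d\Delta(g)=\sum\frac{j!}{\prod_lj_l!}\prod_lg_l^{j_l}\,,
\end{equation}
summed over the families of \emph{positive} integers $j_l$ with sum $j$. By Kummer's theorem, only those families contribute whose addition in base $p$ has no carries. We call them \emph{carry-free}; they satisfy $\sum\ell(j_l)=\ell(j)$.

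\begin{example}\label{power}
\emph{Let $\wp_1,\dots,\wp_n$ be distinct monic primes, let $\eps>0$, and suppose that $F(N)\geq N^{1/n+\eps}$ for infinitely many $N$. Then there is an $L\in\fD$ with $d_L\leq F$ which has a partial series, modulo a power of $\wp_1\cdots\wp_n$, that is neither entire nor essentially algebraic at any of $\wp_1,\dots,\wp_n,\infty$.}

For large $N$ put $\kappa=\lceil\log_pN\rceil$. At most $\binom{\kappa+m}{m}$ integers in $[0,N)$ have digit sum at most $m$. By (\ref{binomial}) we can therefore fix $e$, independent of $N$, so that only $O(N^{\eps/2n})$ of them have digit sum at most $(p-1)\kappa/e$. Put $\fw=(\wp_1\cdots\wp_n)^e$.

Let $\Xi$ be the set of families $\xi=(s_l,j_l)_{1\leq l\leq n}$ with
$$0\leq s_l<e\,,\qquad j_l>0\,,\qquad\ell(j_l)\leq(p-1)\kappa/e\,,\qquad\sum_lj_l<N\,.$$
Then $\#\Xi=O(N^{\eps/2})$. Put $M=\lceil N^{1/n}\rceil$. As $(M+1)^{n+1}>MN+1$, the box principle attaches to each $\xi$ a relation
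$$c_0+\sum_{l=1}^nc_lj_l=0$$
in integers of absolute value at most $M$, not all zero. Necessarily $c_l\neq0$ for some $l\geq1$. Put $h_\xi=\prod_{l\geq1}\wp_l^{\,e\sgn c_l}$.

Consider pairs $(b,g)$, where $b\in k^\ast$ and $g=(g_{l,s})$ is a family in $k^\ast$ indexed by $1\leq l\leq n$ and $0\leq s<e$. Let $\xi$ act on such pairs by multiplying $b$ by $h_\xi^{c_0}$ and each $g_{l,s_l}$ by $h_\xi^{c_l}$. These operations commute. Start from
$$b=\fw^t\,,\qquad g_{l,s}=\wp_l^s\,(\fw/\wp_l^e)^t\,,\qquad t=M\,\#\Xi+1\,.$$
For $\Xi'\subseteq\Xi$, let $(b^{\Xi'},g^{\Xi'})$ be the result of applying all $\xi\in\Xi'$. By the choice of $t$, all its entries lie in $A$, and $g^{\Xi'}_{l,s}$ is divisible by $\fw/\wp_l^e$. Their degrees are $O(t)=O(N^{1/n+\eps/2})$. Put
$$\nu=\sum_{\Xi'\subseteq\Xi}(-1)^{\#\Xi'}\,b^{\Xi'}\Delta(g^{\Xi'})\,.$$

Let $j<N$. By (\ref{box}), the contribution of a carry-free family $(j_{l,s})$ to $\int z^j\,d\nu$ is a multiple of
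$$\prod_{\xi\in\Xi}\Bigl(1-h_\xi^{\,c_0+\sum_lc_lj_{l,s_l}}\Bigr)\,.$$
Since $\ell(j)\leq(p-1)\kappa$, for each $l$ there is an $s_l$ with $\ell(j_{l,s_l})\leq(p-1)\kappa/e$. Then $(s_l,j_{l,s_l})_l$ belongs to $\Xi$, and its factor vanishes. Thus $N(\nu)\geq N$.

Next we compute $\nu(\fw A)$. The operation $\xi$ raises the $\wp_l$-adic order of $g_{l,s_l}$ by $e|c_l|$. So if $\Xi'\neq\emptyset$, some $g^{\Xi'}_{l,s}$ is divisible by $\fw$, and $\Delta(g^{\Xi'})$ gives measure zero to every class modulo $\fw$. For $\Xi'=\emptyset$, a subsum of $g$ which involves some $g_{l,s}$ has $\wp_l$-adic order less than $e$. Hence $\nu(\fw A)=\pm\fw^t$.

Finally, for large $N$ with $F(N)\geq N^{1/n+\eps}$, put $i=\lfloor N^{1/n+\eps}\rfloor$ and let $\mu_i$ be the translate of $\nu$ by $1+\fw T^{i-\deg\fw}$. At $y=0$, the coefficient of $x^{-i}$ in the partial series over $a\equiv1\pmod\fw$ is $\pm\fw^t$. It is non-zero and has valuation $O(i)$ at every place.
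\end{example}

\begin{example}\label{noconstant}
\emph{Let $C>\log_pr$. There is an $L\in\fM$ with $d_L(j)\leq C\log_r(j+1)$ for all $j$, whose partial series over $a\equiv1\pmod T$ has $d_{1,T}(j)-C\log_r(j+1)$ unbounded above.} In particular (\ref{logbound}) fails for $\eps=0$, even for a fixed modulus.

Fix $G\geq1$. For $m\geq1$ put $n=(p-1)m$. Consider the carry-free families $(j_0,\dots,j_n)$ with sum less than $p^{m+G}$, and put $t_l=T^{-j_l}$ and
$$\rho(Z)=\prod_{l=1}^n\frac{1-t_l^pZ}{1-t_lZ}=1+\rho_1Z+\rho_2Z^2+\cdots\,.$$
We claim that $t_0$ satisfies a monic equation $\Phi(t_0)=0$ whose coefficients are polynomials over $\Fp$ in $T^{-1},\rho_1,\rho_2,\dots$ \emph{depending only on $G$}.

List each $T^{-p^e}$, $0\leq e<m+G$, exactly $p-1$ times. Then $t_0,\dots,t_n$ are the products over pairwise disjoint non-empty sublists. Delete the sublists of length one with $l\geq1$. Let $x_1,\dots,x_s$ be the entries that remain, and let $\Lambda$ be the set of remaining indices $l\geq1$. We have $2\#\Lambda\leq s=(p-1)G+\#\Lambda$, and so $s\leq2(p-1)G$. The product of $(1-x^pZ)/(1-xZ)$ over the whole list telescopes. With $X=T^{-p^{m+G}}$ we get
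\begin{equation}\label{rho}
\rho(Z)=\frac{(1-XZ)^{p-1}\prod_u(1-x_uZ)\prod_{l\in\Lambda}(1-t_l^pZ)}{(1-Z/T)^{p-1}\prod_u(1-x_u^pZ)\prod_{l\in\Lambda}(1-t_lZ)}\,.
\end{equation}
Now regard $X$ and the $x_u$ as indeterminates, and define $\rho$ by (\ref{rho}). Here $t_0$ and the $t_l$, $l\in\Lambda$, are products over disjoint sets of the $x_u$, and for given $G$ there are finitely many patterns. It suffices to show, for each pattern, that $t_0$ is integral over $\Fp[T^{-1},\rho_1,\rho_2,\dots]$; the product of the resulting equations is then $\Phi$.

Let $|\cdot|$ be any Krull valuation, written multiplicatively, which is at most $1$ on this ring, and put $|y|_+=\max(1,|y|)$. Multiplication by $\rho$ changes neither the largest value of the coefficients of a polynomial nor the first index at which it occurs. For $\prod(1-yZ)$ these are $\prod|y|_+$ and the number of $y$ with $|y|>1$. Compare the numerator and the denominator of (\ref{rho}). The second invariant gives $|X|\leq1$, and the first then gives $\prod_u|x_u|_+=\prod_{l\in\Lambda}|t_l|_+$. But $|t_0|_+\prod_{l\in\Lambda}|t_l|_+\leq\prod_u|x_u|_+$. Hence $|t_0|\leq1$, and the claim follows from the valuative criterion for integrality.

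Expand, formally in $t_0,\dots,t_n$,
$$t_0^{-\deg\Phi}\,\Phi(t_0)=\sum_\alpha c_\alpha t_0^{\alpha_0}\cdots t_n^{\alpha_n}\,,\qquad c_\alpha\in\Fp[T^{-1}]\,.$$
As $\rho_e$ has degree at most $pe$ in the $t_l$, there is an $M$, depending only on $G$, such that $-M\leq\alpha_0\leq0$, $0\leq\alpha_l\leq M$ for $l\geq1$, and $T^Mc_\alpha\in A$. The only term with $\alpha_0=0$ is the constant $1$. Put $g_0=1$, and let $g_1,\dots,g_n$ list each of $T^{M+1},\dots,T^{M+m}$ exactly $p-1$ times. Set
$$\nu=\sum_\alpha T^Mc_\alpha\,\Delta(T^{-\alpha_0}g_0,\dots,T^{-\alpha_n}g_n)\,.$$
By (\ref{box}) and the claim, $N(\nu)\geq p^{m+G}$. The terms with $\alpha_0<0$ are supported on $TA$. Moreover the $(p-1)$-st convolution power of $\delta_g-\delta_0$ is $\sum_{c\in\Fp}\delta_{cg}$. So the restriction of $\nu$ to $1+TA$ is $T^M$ times the characteristic function of a coset of a group of order $p^m$, and it has $N=p^m-1$.

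For each $G$ take $m$ so large that $i=\lfloor C\log_rp^{m+G}\rfloor$ exceeds $M+m$ and all earlier values of $i$. Let $\mu_i$ be the translate of $\nu$ by $T^i$. Then $d_L(j)\leq C\log_r(j+1)$, while
$$d_{1,T}(p^m-1)\geq i>C\log_rp^m+CG\log_rp-1\,.$$
\end{example}

The last example is an elementary version, in characteristic $p$, of the counterexamples in \cite{wa1} and \cite{dw1}.

\begin{example}\label{clog}
\emph{For each integer $C\geq1$ there is a character $\chi$ of $\cO_\infty^\ast$, with $g_\chi(m)\geq C\log_rm$ for all $m$, for which the conclusion of Theorem \ref{characters} fails for the zeta function $\sum a^{-s}\in\fM$.}

Let $\chi$ be trivial on $\Fr^\ast$, and on the $1$-units put
$$\chi(u)=\prod_{i\geq1}\Nm_{r^i-1}(u)\big|_{Z=c_i}\,,\qquad c_i\in\{0,\pi^{Ci}\}\,.$$
If $u\equiv1\pmod{\pi^m}$, then $\Nm_n(u)\equiv1\pmod{Z^{\lceil m/n\rceil}}$. Hence $g_\chi(m)\geq\min_iCi\lceil m/r^i\rceil\geq C\log_rm$.

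For $a=\prod(T-\theta)$ we have $\Nm_n\langle a\rangle=\prod(1-\theta^nZ)$. An element $\theta$ of degree $d$ over $\Fr$ occurs among the roots of the monic $a$ of degree $i$ with total multiplicity $\sum_{1\leq l\leq i/d}r^{i-ld}$. Modulo $p$ this is $1$ if $d\mid i$, and $0$ otherwise. So the coefficient of $Z$ in $\sum_{\deg a=i}\Nm_{r^i-1}\langle a\rangle$ is $-\sum_{\theta\in\F_{r^i}}\theta^{r^i-1}=1$.

Now choose the $c_i$ in turn. Modulo $\pi^{Ci+1}$, the sum $\sum_{\deg a=i}\chi(\langle a\rangle)$ does not depend on the $c_l$ with $l>i$, and the two choices of $c_i$ give values which differ by $\pi^{Ci}$. One choice therefore makes its valuation at most $Ci$. The resulting power series is not entire.
\end{example}

Two finer points remain open. Suppose that $d_L(j)\leq C\log_r(j+1)+O(1)$, and fix a modulus involving $n$ primes. Proposition \ref{congruence} gives $d_{\fa,\fw}(j)\leq C\log_rj+Cn\log_r\log j+O(1)$ for large $j$. Example \ref{noconstant} shows only that some unbounded secondary term is needed.

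\begin{question}
Can the secondary term have order $\log\log j$? And, for $n\geq2$, does Theorem \ref{continuation} already fail under the hypothesis $d_L(j)=O(j^{1/n})$, as it does for $n=1$?
\end{question}

\begin{thebibliography}{DGM1}

\bibitem[ANT1]{ant1} {\sc B.\ Angl\`es, T.\ Ngo Dac, F.\ Tavares Ribeiro:} Twisted characteristic $p$ zeta functions, {\it J.\ Number Theory} {\bf 168} (2016) 180--214.

\bibitem[Boc1]{boc1} {\sc G.\ B\"ockle:} Global $L$-functions over function fields, {\it Math.\ Ann.} {\bf 323} (2002) 737--795.

\bibitem[Boc2]{boc2} {\sc G.\ B\"ockle:} The distribution of the zeros of the Goss zeta-function for $A=\F_2[x,y]/(y^2+y+x^3+x+1)$, {\it Math.\ Z.} {\bf 275} (2013) 835--861.

\bibitem[Ca1]{ca1} {\sc L.\ Carlitz:} On certain functions connected with polynomials in a Galois field, {\it Duke Math.\ J.} {\bf 1} (1935) 137--168.

\bibitem[CG1]{cg1} {\sc X.\ Caruso, Q.\ Gazda:} Computation of classical and $v$-adic $L$-series of $t$-motives, arXiv:2401.12618.

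\bibitem[DW1]{dw1} {\sc C.\ Davis, D.\ Wan:} $L$-functions of $p$-adic characters, {\it Nagoya Math.\ J.} {\bf 213} (2014) 77--104.

\bibitem[DGM1]{dgm1} {\sc P.\ Delsarte, J.-M.\ Goethals, F.\ J.\ MacWilliams:} On generalized Reed--Muller codes and their relatives, {\it Information and Control} {\bf 16} (1970) 403--442.

\bibitem[Go1]{go1} {\sc D.\ Goss:} {\it Basic Structures of Function Field Arithmetic}, Springer-Verlag, Berlin (1996).

\bibitem[Go2]{go2} {\sc D.\ Goss:} Applications of non-Archimedean integration to the $L$-series of $\tau$-sheaves, {\it J.\ Number Theory} {\bf 110} (2005) 83--113; arXiv:math/0307376.

\bibitem[Je1]{je1} {\sc S.\ Jeong:} On a question of Goss, {\it J.\ Number Theory} {\bf 129} (2009) 1912--1918.

\bibitem[Pe1]{pe1} {\sc R.\ B.\ Perkins:} An exact degree for multivariate special polynomials, {\it J.\ Number Theory} {\bf 142} (2014) 252--263.

\bibitem[Ros1]{ros1} {\sc M.\ Rosen:} {\it Number Theory in Function Fields}, Springer (2002).

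\bibitem[Sh1]{sh1} {\sc J.\ Sheats:} The Riemann hypothesis for the Goss zeta function for $\Fq[T]$, {\it J.\ Number Theory} {\bf 71} (1998) 121--157.

\bibitem[TW1]{tw1} {\sc Y.\ Taguchi, D.\ Wan:} $L$-functions of $\varphi$-sheaves and Drinfeld modules, {\it J.\ Amer.\ Math.\ Soc.} {\bf 9} (1996) 755--781.

\bibitem[Wa1]{wa1} {\sc D.\ Wan:} Meromorphic continuation of $L$-functions of $p$-adic representations, {\it Ann.\ of Math.} {\bf 143} (1996) 469--498.

\end{thebibliography}
\end{document}
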